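\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\UTC}{\textsc{Unrooted Tree Containment}}
\newcommand{\UNC}{\textsc{Unrooted Network Containment}}

\title{Tree and Network Containment for Cuttable Phylogenetic Networks:\\ A Linear-Time Algorithm and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unrooted binary phylogenetic network is \emph{$q$-cuttable} if each of its cycles passes through $q$ consecutive vertices that are incident with cut-edges. Van Iersel, Jones, Linz, and Zeh proposed these networks as an unrooted counterpart of tree-child networks and proved that \textsc{Tree Containment} is solvable in polynomial time on them when $q\geq 3$. We determine the complexity for every $q$: the problem is solvable in linear time if $q\geq 2$ and is NP-complete if $q=1$. The algorithm also decides containment of an arbitrary network on the same leaves. We further show that both problems take quadratic time if each cycle has three vertices incident with cut-edges, whether or not they are consecutive. Unless P${}={}$NP, these two algorithms cover every tractable class that is defined by requiring each cycle to contain disjoint paths of such vertices of prescribed lengths. Hardness holds even if a tree-child orientation of the network is given.
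\end{abstract}

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages can merge as well as split. They are directed graphs (\emph{rooted} networks) when the direction of evolution is known and undirected graphs (\emph{unrooted} networks) when it is not. Since a single gene is usually assumed to evolve along a tree, a basic test of a proposed network is whether it contains a subdivision of a given tree on the same taxa. This is the \textsc{Tree Containment} problem.

For rooted networks, the problem is NP-complete~\cite{kanj}, and it remains so for orchard networks~\cite{orchard}. It is solvable in polynomial time for binary tree-child networks~\cite{locating}, and in linear time for the larger class of binary reticulation-visible networks~\cite{gunawan,weller}. Janssen and Murakami~\cite{janssen} showed that linear time even suffices to decide whether one tree-child network contains another on the same taxa.

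Less is known about \UTC. It is NP-hard, and fixed-parameter tractable in the reticulation number~\cite{unrooted}. Recently, van Iersel, Jones, Linz, and Zeh~\cite{source} introduced the \emph{$q$-cuttable} networks, in which each cycle has $q$ consecutive vertices that are incident with cut-edges. They proved that $2$-cuttable networks have tree-child orientations~\cite[Proposition~7]{source} and that \UTC\ is solvable in polynomial time for $q\geq 3$~\cite[Theorem~11]{source}. Their theorem leaves out the cases $q=1$ and $q=2$, as well as general networks with a tree-child orientation.

In this paper, we settle all three cases. First, we give a linear-time algorithm for all $q\geq 2$ (Theorem~\ref{t:linear}). It allows the tree to be replaced with any network on the same taxa, and so is an unrooted analogue of the result of Janssen and Murakami. Second, we show that the three vertices required in~\cite{source} need not be consecutive: if each cycle has three vertices incident with cut-edges, then containment of a tree or network can be decided in quadratic time (Theorem~\ref{t:exposed}). Third, we prove that the two hypotheses cannot be mixed. For every fixed $m$, \UTC\ is NP-complete on networks in which each cycle has two consecutive or $m$ arbitrary vertices incident with cut-edges, even if a tree-child orientation is given (Theorem~\ref{t:hard}). In particular, it is NP-complete for $q=1$. Together, these results classify all conditions on cycles of this kind (Theorem~\ref{t:dichotomy}).

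We use several ideas from earlier work. Splitting an instance at its cut-edges is the branching operation of~\cite[Section~5.1]{source}, and the cells of Section~\ref{sec:exposed} build on the uniqueness of the entangled paths of~\cite[Section~5.2]{source}. For $q=2$ such paths need not be unique, and we instead reduce the problem to packing a forest into a tree with repeated labels. Our packing algorithm combines a greedy step, in the spirit of Gavril's algorithm for independent sets in chordal graphs~\cite{gavril}, with an extension of Weller's dynamic program for locating one rooted tree in a multi-labeled tree~\cite{weller}. The quadratic algorithm uses \textsc{2-SAT}, which Ugurlu and Zhang~\cite{soft} have applied to a different, rooted containment problem. The last step of our hardness proof attaches pairs of leaves in the same way as Linz, McArthur-Tomes, and Semple~\cite{orchard} do for rooted orchard networks, but directs the new edges differently.

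\section{Preliminaries}

Throughout, $X$ is a finite set with at least two elements. Running times refer to the usual unit-cost random access machine, with the elements of $X$ numbered consecutively.

\paragraph{Phylogenetic networks.} An \emph{unrooted binary phylogenetic network} on $X$, or \emph{network} for short, is a connected graph without loops or parallel edges whose vertices have degree one or three and whose set of degree-one vertices, the \emph{leaves}, is $X$. A network without cycles is a \emph{phylogenetic tree}. Two leaves with a common neighbor form a \emph{cherry}. An edge is \emph{pendant} if it is incident with a leaf, and a \emph{cut-edge} if it lies on no cycle. The \emph{blobs} of a network are the components with more than one vertex that remain when all cut-edges are deleted. A network is \emph{simple} if all of its cut-edges are pendant.

\paragraph{Displaying.} A \emph{subdivision} of a graph is obtained by replacing its edges with internally disjoint paths. Let $U$ and $W$ be networks on $X$. Then $U$ \emph{displays} $W$ if some subgraph of $U$ is a subdivision of $W$ in which each leaf corresponds to itself. The map $\phi$ that sends the vertices and edges of $W$ to the corresponding vertices and paths of $U$ is an \emph{embedding}.

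\begin{center}
\noindent\fbox{\parbox{.95\textwidth}{
\noindent\UNC\ $(W,U)$\\
\textbf{Instance.} Two networks $W$ and $U$ on $X$.\\
\textbf{Question.} Does $U$ display $W$?
}}
\end{center}

\noindent \UTC\ is the special case in which $W$ is a tree. Both problems are in NP, with an embedding as certificate. We always assume that $W$ has no more vertices than $U$, as otherwise the answer is \textsc{No}. When a problem is restricted to a class, membership of $U$ in that class is promised.

\paragraph{Classes of networks.} A \emph{tree-child orientation} of $U$ is obtained by subdividing one edge with a root $\rho$ and directing all edges so that there is no directed cycle, $\rho$ is the only source, the leaves are the only sinks, and each non-leaf vertex has a child of in-degree one.

We call a vertex \emph{exposed} if it is incident with a cut-edge. A \emph{$q$-chain} of a cycle is a path on that cycle consisting of $q$ exposed vertices.

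\begin{definition}
Let $q\geq 1$. A network is \emph{$q$-cuttable}~\cite{source} if each cycle has a $q$-chain, and \emph{$q$-exposed} if each cycle has at least $q$ exposed vertices.
\end{definition}

Every $3$-cuttable network is both $2$-cuttable and $3$-exposed. A $3$-exposed network need not have any $2$-chain: take a connected cubic graph without cut-edges, subdivide each edge once, and attach a leaf to each new vertex.

\section{Reduction to simple networks}\label{sec:simple}

Both of our algorithms apply to subclasses of the $2$-exposed networks. In this section, we check that the branching operation of~\cite{source} is valid for these networks and can be carried out exhaustively in linear time.

The \emph{blob tree} of a network is obtained by contracting each blob to a vertex. Its edges are the cut-edges of the network. If each blob has at least three exposed vertices, then the blob tree has leaf set $X$ and no vertex of degree two. In that case, there are at most $2|X|-3$ cut-edges, each of them induces a \emph{split}, that is, a partition of $X$ into two non-empty sets, and different cut-edges induce different splits.

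\begin{lemma}\label{l:basic}
Let $U$ be a $2$-exposed network on $X$. Then
\begin{enumerate}[{\rm (i)}]
\item each blob of $U$ has at least three exposed vertices,
\item $U$ has $O(|X|)$ vertices, and
\item each network on $X$ that is displayed by $U$ is $2$-exposed.
\end{enumerate}
\end{lemma}

\begin{proof}
Within a blob $B$, the exposed vertices have degree two and the others have degree three. If (i) fails for $B$, then $B$ has exactly two exposed vertices $u$ and $v$, and each cycle of $B$ contains $u$. Thus $B-u$ is a forest with at least two vertices in which every vertex other than $v$ has degree at least two. This is impossible.

By (i), the number $k$ of exposed vertices of $U$ is $O(|X|)$. The $h$ remaining vertices have degree three and induce a forest. Summing their degrees gives $3h\leq 2h+3k$, which proves (ii).

For (iii), let $D$ be a subdivision of $W$ in $U$. Each cut-edge of $U$ has leaves on both sides, and so it is a cut-edge of $D$. A cycle $Z$ of $W$ corresponds to a cycle of $D$. Each vertex of the latter that is exposed in $U$ has degree three in $D$ and is incident with a cut-edge of $D$. It is therefore the image of an exposed vertex of $Z$.
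\end{proof}

\begin{lemma}\label{l:split}
Let $U$ and $W$ be networks on $X$, where $U$ is $2$-exposed. In $O(|X|)$ time, one can either determine that $U$ does not display $W$, or compute instances $(W_i,U_i)$ with $O(|X|)$ leaves in total such that
\begin{enumerate}[{\rm (i)}]
\item each $U_i$ is simple, and each of its cycles is a cycle of $U$ with the same exposed vertices, and
\item $U$ displays $W$ if and only if $U_i$ displays $W_i$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute the blobs of both networks by depth-first search. If a blob of $W$ has fewer than three exposed vertices, then $U$ does not display $W$ by Lemma~\ref{l:basic}. Otherwise, different cut-edges of $W$ induce different splits.

If $\phi$ is an embedding of $W$ in $U$, then each cut-edge $e$ of $U$ lies on $\phi(f_e)$, where $f_e$ is the cut-edge of $W$ that induces the same split as $e$. So the answer is \textsc{No} if some $f_e$ does not exist. All edges $f_e$ can be found in linear time by the method of Day~\cite{day}. Root both blob trees at the same leaf, and number the other leaves in the depth-first order of the blob tree of $W$, so that the leaves below each of its edges form an interval. For each edge of either tree, compute the minimum, the maximum, and the number of the leaves below it, and match these triples by radix sort.

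For each non-pendant cut-edge $e$ of $U$, delete $e$ and attach a new leaf to each of its ends. Do the same with $f_e$ in $W$, using the same label for new leaves on the same side of the split. The components $U_i$ and $W_i$ of the two resulting graphs pair up by their leaf sets, and (i) holds. Since $e$ always lies on $\phi(f_e)$, an embedding of $W$ in $U$ breaks into embeddings of the $W_i$ in the $U_i$. Conversely, such embeddings contain all of the new pendant edges and can be joined along them.
\end{proof}

By Lemma~\ref{l:basic}(ii), instances with at most four leaves have bounded size. Hence, in Sections~\ref{sec:cuttable} and~\ref{sec:exposed}, we may assume the following.

\medskip
\noindent\textbf{(A)} The network $U$ is simple, and $|X|\geq 5$.
\medskip

\noindent For $x\in X$, we write $p_x$ for the neighbor of $x$ in $U$ and $t_x$ for its neighbor in $W$. We call $p_x$ the \emph{stem} of $x$. By (A), the stems are the only exposed non-leaf vertices of $U$. They are also pairwise distinct, because the third edge at the common neighbor of a cherry would be a non-pendant cut-edge.

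\section{\boldmath Unrooted Network Containment for $2$-cuttable networks}\label{sec:cuttable}

In this section, we prove our main algorithmic result.

\begin{theorem}\label{t:linear}
Let $W$ be a network on $X$, and let $U$ be a $q$-cuttable network on $X$ with $q\geq 2$. Then \UNC\ $(W,U)$ can be solved in $O(|X|)$ time.
\end{theorem}

It suffices to treat $q=2$. Section~\ref{sec:forest} removes all cycles of $U$ at once and leaves a packing problem on a tree. Section~\ref{sec:pack} solves that problem.

\subsection{Reduction to a packing problem}\label{sec:forest}

Let $F$ be a tree of maximum degree at most three whose leaves are labeled so that each label occurs at most twice. Let $G$ be a forest whose components are phylogenetic trees on pairwise disjoint sets of labels. A \emph{copy} of a component $C$ of $G$ is a subtree of $F$ that is a subdivision of $C$ in which each leaf of $C$ corresponds to a leaf of $F$ with the same label. A \emph{packing} of $G$ in $F$ consists of pairwise vertex-disjoint copies, one for each component. The pair $(G,F)$ is \emph{anchored} if $G$ is connected or if each component of $G$ has a label that occurs exactly once in $F$.

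Now let $U$ be $2$-cuttable. Deleting all edges that join two stems leaves a forest. Extend this forest to a spanning tree $F$ of $U$, and let $S$ be the set of edges of $U$ that are not in $F$. Each edge in $S$ has the form $\{p_x,p_y\}$, and we call $\{x,y\}$ an \emph{$S$-pair}. The $S$-pairs are pairwise disjoint, since two edges of $S$ at $p_x$ would separate $x$ and $p_x$ from the rest of $F$. In particular, the leaf set of $F$ is $X$.

An $S$-pair $\{x,y\}$ is a \emph{cherry pair} if $t_x=t_y$, and an \emph{edge pair} if $\{t_x,t_y\}$ is an edge of $W$. It may be neither. For each cherry pair $\{x,y\}$, give both $x$ and $y$ the new label $\{x,y\}$ in $F$. Every other leaf of $F$ is its own label. Obtain $W^-$ from $W$ as follows.
\begin{enumerate}
\item For each edge pair $\{x,y\}$, delete the edge $\{t_x,t_y\}$.
\item For each cherry pair $\{x,y\}$, delete one of $x$ and $y$, and give the other the label $\{x,y\}$. Both choices give the same labeled graph.
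\end{enumerate}

No vertex of $W$ loses more than one edge. Indeed, suppose that $t_x=t_{x'}$, where $\{x,y\}$ and $\{x',y'\}$ are distinct and each is a cherry pair or an edge pair. If one of them is a cherry pair, then $t_x$ is adjacent to three leaves, and $|X|=3$. If both are edge pairs, then the third neighbor of $t_x$ is both $t_y$ and $t_{y'}$, and $|X|=4$. Either case contradicts (A).

Thus $W^-$ has no isolated vertex, and all of its leaves are labeled. Call a leaf of $W^-$ \emph{special} if it comes from a cherry pair or an edge pair. Then $x\mapsto t_x$ is a bijection from the special leaves to the degree-two vertices of $W^-$. If $W^-$ is a forest, let $G$ be obtained from it by suppressing these vertices.

\begin{lemma}\label{l:reduce}
The network $U$ displays $W$ if and only if $W^-$ is a forest and $G$ has a packing in $F$. Moreover, if $W^-$ is a forest, then $(G,F)$ is anchored.
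\end{lemma}

\begin{proof}
Let $D$ be a subdivision of $W$ in $U$, with embedding $\phi$. Suppose that $D$ contains an edge $\{p_x,p_y\}\in S$. Then $D$ contains the path $(x,p_x,p_y,y)$, which is the image of a path of $W$ from $x$ to $y$ with at most three edges. So either $\{x,y\}$ is an edge pair and $\phi(\{t_x,t_y\})$ is the edge $\{p_x,p_y\}$, or $\{x,y\}$ is a cherry pair and $\{p_x,p_y\}$ lies on one of $\phi(\{t_x,x\})$ and $\phi(\{t_x,y\})$.

For each edge pair, delete the edges and internal vertices of $\phi(\{t_x,t_y\})$ from $D$. For each cherry pair, delete one of $\phi(\{t_x,x\})$ and $\phi(\{t_x,y\})$, apart from the vertex $\phi(t_x)$, choosing the path that contains $\{p_x,p_y\}$ if there is one. What remains is a subdivision of $W^-$ that avoids $S$, and so it lies in $F$. Hence $W^-$ is a forest and $G$ has a packing.

Conversely, let $P$ be the union of the copies in a packing. Let $x$ belong to an $S$-pair, so that $p_x$ has degree two in $F$. Since the leaves of $P$ are leaves of $F$, the vertex $p_x$ has degree two in $P$ if $x$ is in $P$, and is not in $P$ otherwise. As the stems are distinct, $P$ is a subdivision of $W^-$ in which, for each special leaf $x$, the vertex $t_x$ corresponds to $p_x$. Here, for a cherry pair, $x$ denotes the leaf that $P$ uses. Now add the edge $\{p_x,p_y\}$ for each edge pair. For each cherry pair $\{x,y\}$ with $x$ in $P$, add the path $(p_x,p_y,y)$, whose last two vertices are not in $P$. The result is a subdivision of $W$ in $U$.

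Lastly, if there is no edge pair, then $G$ is connected. Otherwise, as $W$ is connected, each component of $W^-$ contains an end $t_x$ of the deleted edge of some edge pair. It then contains the leaf $x$, whose label occurs once in $F$.
\end{proof}

\subsection{Algorithm}\label{sec:pack}

Algorithm~\ref{alg:pack} traverses $F$ from the leaves upwards. As soon as some component fits below the current vertex, it places that component and discards everything below the vertex. We first prove correctness and then show how to run the algorithm without listing the sets $A_v$.

\begin{algorithm}[ht]
\caption{\textsc{Pack}$(G,F)$}\label{alg:pack}
\KwData{An anchored pair $(G,F)$.}
\KwResult{\textsc{Yes} if $G$ has a packing in $F$; \textsc{No} otherwise.}
subdivide an edge of $F$ and root $F$ at the new vertex\;
declare all vertices of $F$ live and all components of $G$ unplaced\;
\ForEach{vertex $v$ of $F$ in post-order}{
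  let $A_v$ consist of $v$ and its currently live descendants\;
  \If{$A_v$ contains a copy of an unplaced component}{
    declare one such component placed and all vertices in $A_v$ dead\;
  }
}
\KwRet{\textsc{Yes} if all components are placed, and \textsc{No} otherwise}\;
\end{algorithm}

Say that $v$ \emph{survives} if it is still live at the end of its own iteration. All descendants of a dead vertex are dead, and so
\begin{equation}\label{eq:A}
A_v=\{v\}\cup\bigcup\{A_w : w \text{ is a child of } v \text{ that survives}\}.
\end{equation}
In particular, $A_v$ induces a subtree of $F$, and $u\in A_v$ implies $A_u\subseteq A_v$. It also follows from~\eqref{eq:A} that
\begin{equation}\label{eq:low}
\text{at the start of the iteration for $v$, no copy of an unplaced component lies in $A_v\setminus\{v\}$,}
\end{equation}
because such a copy would lie in $A_w$ for a surviving child $w$, and then $w$ would not have survived.

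\begin{lemma}\label{l:correct}
\textsc{Pack}$(G,F)$ returns \textsc{Yes} if and only if $G$ has a packing in $F$.
\end{lemma}

\begin{proof}
The sets of vertices that die in different iterations are disjoint. So, if all components are placed, then there is a packing.

Conversely, suppose that there is a packing. We show that, at all times, the unplaced components have a packing that uses only live vertices. Let $\mathcal P$ be such a packing just before a component $C$ is placed at $v$. If $G$ is connected, then nothing remains to be placed. Otherwise, some label of $C$ occurs on only one leaf of $F$. This leaf lies in every copy of $C$, and hence both in $A_v$ and in the copy of $C$ in $\mathcal P$. By~\eqref{eq:low}, every member of $\mathcal P$ that meets $A_v$ contains $v$, so at most one member meets $A_v$. Thus all members other than the copy of $C$ remain live, as required.

If some component were unplaced at the end, it would have a copy consisting of live vertices. Then the root $\rho$ would have survived although $A_\rho$ contains this copy, a contradiction.
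\end{proof}

\begin{lemma}\label{l:time}
\textsc{Pack}$(G,F)$ can be implemented in time linear in the sizes of $G$ and $F$.
\end{lemma}

\begin{proof}
We associate rooted trees, called \emph{patterns}, with $G$. For each ordered pair $(a,b)$ of adjacent vertices, the \emph{branch} $\langle a,b\rangle$ is the tree that contains $b$ after the edge $\{a,b\}$ is deleted, rooted at $b$. For each edge $\{a,b\}$, joining $\langle a,b\rangle$ and $\langle b,a\rangle$ to a new root gives a \emph{rooting} of the component. The patterns are the branches and the rootings, and there are linearly many of them. Each pattern $R$ is either a single leaf or consists of a root and two branches $R_1$ and $R_2$, its \emph{children}. Each branch is a child of at most three patterns. We store only these relations.

An \emph{occurrence} of $R$ is a subtree of $F$ that, when rooted at its highest vertex, is a label-preserving subdivision of $R$. The highest vertex of a copy of a component has degree two in that copy. So the copies of a component are exactly the occurrences of its rootings. Adapting~\cite[Section~2]{weller}, define
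\[
M(R)=\{v : A_v \text{ contains an occurrence of } R \text{ but } A_v\setminus\{v\} \text{ does not}\}.
\]
By~\eqref{eq:A}, the set $A_v$ contains an occurrence of $R$ if and only if it meets $M(R)$. By~\eqref{eq:low}, the test in the iteration for $v$ succeeds if and only if $v\in M(R)$ for a rooting $R$ of an unplaced component.

We claim that $|M(R)|\leq 2$. Let $u$ and $v$ be distinct elements of $M(R)$. If $A_u$ and $A_v$ meet, then one of them, say $A_u$, is contained in $A_v\setminus\{v\}$, which contradicts $v\in M(R)$. So the sets $A_v$ with $v\in M(R)$ are pairwise disjoint. Any fixed label of $R$ occurs in each of them and at most twice in $F$, and the claim follows.

If $R$ is a single leaf, then $M(R)$ is the set of leaves of $F$ with that label. Otherwise, $v\in M(R)$ if and only if
\begin{enumerate}[(a)]
\item $A_v\setminus\{v\}$ contains vertices $u_1\in M(R_1)$ and $u_2\in M(R_2)$ whose lowest common ancestor is $v$, and
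\item $A_v\setminus\{v\}$ contains no element of $M(R)$.
\end{enumerate}
Indeed, (a) says that $A_v$ contains an occurrence of $R$ with highest vertex $v$, and (b) says that it contains none that avoids $v$.

After linear preprocessing, lowest common ancestors in $F$ can be computed in constant time~\cite{lca}. This also gives a constant-time ancestor test. We insert each vertex into its sets $M(R)$ during its own iteration. A leaf is inserted according to its label. Whenever a vertex $u_1$ is inserted into $M(R_1)$, we consider each pattern $R$ that has $R_1$ as a child and each vertex $u_2$ already in $M(R_2)$, where $R_2$ is the other child. If the lowest common ancestor $v$ of $u_1$ and $u_2$ differs from both, we store the record $(R,u_1,u_2)$ at $v$, whose iteration is still to come. In the iteration for $v$, we go through the records stored at $v$. For a record $(R,u_1,u_2)$, we insert $v$ into $M(R)$, if it is not there yet, provided that $u_1$ and $u_2$ are live and $M(R)$ contains no live proper descendant of $v$. These are precisely the conditions (a) and (b).

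By the claim, each pattern has at most four records, and each record is created and handled in constant time. When a component is placed at $v$, we traverse $A_v$ to mark it dead. Each vertex dies at most once, so the total time is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
By Lemma~\ref{l:split}, we may assume (A). By Lemma~\ref{l:basic}(ii), the graphs $F$ and $W^-$ can be constructed in $O(|X|)$ time. Return \textsc{No} if $W^-$ has a cycle, and the output of \textsc{Pack}$(G,F)$ otherwise. The theorem follows from Lemmas~\ref{l:reduce}--\ref{l:time}.
\end{proof}

\section{\boldmath Unrooted Network Containment for $3$-exposed networks}\label{sec:exposed}

We next keep three exposed vertices on each cycle but no longer require any two of them to be adjacent.

\begin{theorem}\label{t:exposed}
Let $W$ be a network on $X$, and let $U$ be a $3$-exposed network on $X$. Then \UNC\ $(W,U)$ can be solved in $O(|X|^2)$ time.
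\end{theorem}

We cut $W$ into trees that have very few possible images in $U$ and choose among these images by \textsc{2-SAT}. Throughout this section, $U$ is $3$-exposed and satisfies (A).

\subsection{Cells and their options}

Call a leaf of a network $N$ \emph{single} if it is not in a cherry. Let $x$ be a single leaf whose neighbor $v$ has degree three. To \emph{cut} $N$ at $x$, replace $x$ and $v$ with two disjoint copies of the edge $\{v,x\}$, and let each copy of $v$ take over one of the two other edges at $v$. The \emph{cells} of $N$ are the components obtained by cutting at all single leaves.

Suppose that each cycle of $N$ has at least three vertices that are adjacent to leaves. Such leaves are necessarily single. Then the following hold.
\begin{enumerate}[(C1)]
\item Each cell is a tree and contains at most one copy of each leaf.
\item Two distinct cells have at most one leaf in common.
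\end{enumerate}
Indeed, a cycle in a cell, a path in a cell between the two copies of a leaf, or paths between the same two leaves in two cells would give a cycle of $N$ with zero, one, or two such vertices, respectively. Given (C1) and (C2), we regard the cells as subtrees of $N$. Each single leaf lies in exactly two cells, and two distinct cells either are disjoint or meet in exactly one pendant edge.

By (A), all leaves of $U$ are single and $U$ satisfies (C1) and (C2). If $\phi$ is an embedding of $W$ in $U$, then the image of each cycle of $W$ contains three stems. Each such stem $p_x$ has degree three in the image of $W$, and so it equals $\phi(t_x)$. Hence $W$ satisfies (C1) and (C2) as well. We test this, return \textsc{No} if it fails, and assume it from now on.

Let $C$ be a cell of $W$ with leaf set $X_C$. Note that $t_x$ has degree two in $C$ if $x\in X_C$ is single in $W$. An \emph{option} for $C$ is a subtree of $U$ that is a subdivision of $C$, with each leaf corresponding to itself, and that contains no stem $p_z$ with $z\notin X_C$. For the rest of this section, ``single'' and ``cherry'' refer to $W$.

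\begin{lemma}\label{l:options}
Each cell of $W$ has at most three options, and at most two if it contains a single leaf. The options of all cells can be computed in $O(|X|^2)$ time.
\end{lemma}

\begin{proof}
Let $D$ be an option for $C$, with embedding $\psi$. Deleting $X_C$ from $C$ leaves a tree $C^\circ$ with at least one edge whose leaves are the vertices $t_x$ with $x\in X_C$. Each stem in $D$ is of the form $p_x$ with $x\in X_C$ and lies on $\psi(\{x,t_x\})$. So a stem can belong to $\psi(C^\circ)$ only as a leaf of that tree. It follows that $\psi(C^\circ)$ lies in one cell $K$ of $U$.

If $x\in X_C$ is single, then $\psi(\{x,t_x\})$ ends in $\psi(C^\circ)$ and has no stem other than $p_x$. So this path lies in $K$ too.

If $\{x,y\}\subseteq X_C$ is a cherry, then the path $P_{xy}$ from $x$ to $y$ in $D$ has no stems other than $p_x$ and $p_y$, and so it lies in a cell $K_{xy}$ of $U$. By (C1) and (C2), both $K_{xy}$ and $P_{xy}$ are determined by $x$ and $y$. If $\psi(t_x)$ is not a stem, then $K=K_{xy}$. Otherwise, say $\psi(t_x)=p_x$. Then one non-pendant edge at $p_x$ lies in $K$ and the other lies in $K_{xy}$. Hence $K\neq K_{xy}$ by (C1), and $K$ contains $x$ but not $y$ by (C2).

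Consequently, $K$ contains each single leaf of $C$ and at least one leaf of each cherry of $C$, and
\begin{equation}\label{eq:option}
D=K[X_C]\ \cup \bigcup_{\{x,y\}\subseteq X_C\text{ a cherry}} P_{xy},
\end{equation}
where $K[X_C]$ is the smallest subtree of $K$ that contains those leaves in $X_C$ that lie in $K$. So $K$ determines $D$. There are two cells of $U$ that contain a given leaf, and three that contain $x$ or $y$ when $K_{xy}$ exists. This proves both bounds.

Each path $P_{xy}$ and each tree $K[X_C]$ can be found in $O(|X|)$ time, and there are $O(|X|)$ of them in total. Testing whether a candidate~\eqref{eq:option} is an option also takes $O(|X|)$ time.
\end{proof}

\subsection{Choosing compatible options}

The \emph{leg} of a leaf $x$ in an option $D$ is the longest path of $D$ that starts at $x$ and whose other vertices all have degree two in $D$. The legs of two different leaves can meet only if $D$ is a path. Let $D$ and $D'$ be options for distinct cells $C$ and $C'$ of $W$. We call them \emph{compatible} if either
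\begin{enumerate}[(i)]
\item $C$ and $C'$ have no common leaf, and $D$ and $D'$ are vertex-disjoint, or
\item $C$ and $C'$ have a common leaf $x$, and $D\cap D'$ is a path that starts at $x$ and is contained in the leg of $x$ in both $D$ and $D'$.
\end{enumerate}

\begin{lemma}\label{l:glue}
The network $U$ displays $W$ if and only if one can choose an option $D_C$ for each cell $C$ of $W$ so that the chosen options are pairwise compatible.
\end{lemma}

\begin{proof}
Let $\phi$ be an embedding of $W$ in $U$, and put $D_C=\phi(C)$. A stem $p_z$ lies on $\phi(\{z,t_z\})$, and this path meets $\phi(C)$ only if $z\in X_C$. So $D_C$ is an option. Two distinct cells either are disjoint or meet in an edge $\{x,t_x\}$ for which $t_x$ has degree two in both. Their images are then disjoint or meet in $\phi(\{x,t_x\})$, respectively, and so they are compatible.

Conversely, let the options $D_C$ be pairwise compatible. Suppose that a vertex $v$ lies in three of them. Then any two of the three cells share a leaf, and the three shared leaves $x$, $y$, and $z$ are distinct because no leaf is in three cells. In each of the three options, $v$ lies on the legs of two different leaves. So all three cells are paths, and $t_x$, $t_y$, and $t_z$ form a triangle. But then $X=\{x,y,z\}$, contrary to (A). Thus each vertex lies in at most two chosen options.

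For a single leaf $x$, let $Q_x$ be the intersection of the two chosen options that contain $x$. This path contains the edge $\{x,p_x\}$. By (C2) and the previous paragraph, the paths $Q_x$ are pairwise disjoint. As they are initial segments of legs, we can choose the embedding of each cell $C$ onto $D_C$ so that it maps $\{x,t_x\}$ to $Q_x$ for every single leaf $x$ of $C$. These embeddings agree wherever two cells meet, and their images are otherwise disjoint. Together, they form an embedding of $W$ in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exposed}]
By Lemma~\ref{l:split}, we may assume (A). Test (C1) and (C2) for $W$, compute all options, and return \textsc{No} if some cell has none. If $W$ has no single leaf, then it is its only cell, and we return \textsc{Yes}. Otherwise, as $W$ is connected, each cell has a single leaf and hence one or two options.

Introduce a Boolean variable for each option. For each cell, add a clause saying that one of its options is chosen. For each pair of incompatible options of distinct cells, add a clause saying that they are not both chosen. This is an instance of \textsc{2-SAT} of size $O(|X|^2)$, which can be solved in time linear in its size~\cite{twosat}. By Lemma~\ref{l:glue}, it is satisfiable if and only if $U$ displays $W$.

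It remains to find the incompatible pairs. At most $|X|$ pairs of cells share a leaf, and we compare their options directly in $O(|X|)$ time per pair. Options for cells without a common leaf have no common stem. They therefore meet if and only if two of their terms in~\eqref{eq:option} lie in the same cell of $U$ and meet there. There are $O(|X|)$ terms in total. Root each cell of $U$, and tabulate which vertices lie in which terms. Two subtrees of a rooted tree meet if and only if one contains the highest vertex of the other, so each pair of terms takes constant time.
\end{proof}

\section{Hardness and a dichotomy}\label{sec:hard}

In this section, we show that tractability is lost once each cycle may choose which of the two hypotheses to satisfy.

\begin{theorem}\label{t:hard}
Let $m\geq 1$ be fixed. Then \UTC\ $(T,U)$ is {\em NP}-complete, even if each cycle of $U$ has a $2$-chain or at least $m$ exposed vertices, and a tree-child orientation of $U$ is given.
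\end{theorem}

\subsection{Reduction from \textsc{3-SAT}}

We use the two gadgets shown in Figure~\ref{fig:gadgets}. In a gadget $g$, each leaf $\ell$ is adjacent to its own vertex $p_\ell$, again called a stem. Some of the other edges are designated as \emph{links} and some as \emph{tracks}. The stem $p_{r'}$ has degree two and is used to attach the gadget. Each gadget comes with a rooted tree $T_g$ on its leaf set $X_g$, which we write in parenthesis notation.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,font=\small,
 v/.style={circle,fill,inner sep=1.4pt},
 lf/.style={inner sep=1.5pt},
 lk/.style={line width=2pt},
 tr/.style={dashed,thick}]
\node[v] (s1) at (0,3.8) {}; \node[v] (s2) at (0,3) {};
\node[v,label=above left:$u$] (u) at (0,2) {};
\node[v] (px) at (-1,1) {}; \node[v] (pz) at (1,1) {}; \node[v] (py) at (0,0) {};
\node[lf] (l1) at (0.8,3.8) {$r'$}; \node[lf] (l2) at (0.8,3) {$r$};
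\node[lf] (x) at (-1.8,1) {$x$}; \node[lf] (z) at (1.8,1) {$z$}; \node[lf] (y) at (0,-0.8) {$y$};
\draw (s1)--(l1) (s2)--(l2) (px)--(x) (py)--(y) (pz)--(z) (s2)--(u) (u)--(pz);
\draw[lk] (s1)--(s2) (px)--(py);
\draw[tr] (u)-- node[left] {$\alpha$} (px);
\draw[tr] (pz)-- node[below right] {$\beta$} (py);
\node[v] (t1) at (7.5,4.6) {}; \node[v] (t2) at (7.5,3.9) {};
\node[v,label=above left:$u_1$] (u1) at (7.5,3.1) {};
\node[v,label=left:$u_2$] (u2) at (4.2,2.4) {};
\node[v,label=left:$u_3$] (u3) at (4.2,0.1) {};
\node[v,label=below right:$u_4$] (u4) at (7.5,1.6) {};
\node[v,label=right:$u_5$] (u5) at (7.5,0.1) {};
\node[v] (c1) at (9,2.8) {}; \node[v] (c0) at (9,1.9) {};
\node[v] (b0) at (5.35,0.5) {}; \node[v] (b1) at (6.35,0.5) {};
\node[v] (a0) at (5.35,-0.3) {}; \node[v] (a1) at (6.35,-0.3) {};
\node[lf] (m1) at (8.3,4.6) {$r'$}; \node[lf] (m2) at (8.3,3.9) {$r$};
\node[lf] (lc1) at (9.8,2.8) {$c_1$}; \node[lf] (lc0) at (9.8,1.9) {$c_0$};
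\node[lf] (lb0) at (5.35,1.25) {$b_0$}; \node[lf] (lb1) at (6.35,1.25) {$b_1$};
\node[lf] (la0) at (5.35,-1) {$a_0$}; \node[lf] (la1) at (6.35,-1) {$a_1$};
\draw (t1)--(m1) (t2)--(m2) (c1)--(lc1) (c0)--(lc0) (b0)--(lb0) (b1)--(lb1) (a0)--(la0) (a1)--(la1);
\draw (t2)--(u1) (u1)--(u2) (u2)--(u3) (u2)--(u4) (u4)--(u5);
\draw (u5)-- node[below] {$e_1$} (a1);
\draw (u3)-- node[above] {$e_2$} (b0);
\draw (u4)-- node[above] {$e_3$} (c0);
\draw[lk] (t1)--(t2) (a0)--(a1) (b0)--(b1) (c0)--(c1);
\draw[tr] (u3)-- node[below] {$\tau_1$} (a0);
\draw[tr] (u5)-- node[above] {$\tau_2$} (b1);
\draw[tr] (u1)-- node[above] {$\tau_3$} (c1);
\end{tikzpicture}
\caption{The switch (left) and the clause gadget (right). Links are thick, tracks are dashed, and the unnamed vertices are the stems.}
\label{fig:gadgets}
\end{figure}

\paragraph{Switch.} The leaves are $r',r,x,y,z$, and there is one vertex $u$ besides the leaves and stems. The links are $\{p_{r'},p_r\}$ and $\{p_x,p_y\}$. The tracks are $\alpha=\{u,p_x\}$ and $\beta=\{p_z,p_y\}$. The remaining edges are $\{p_r,u\}$ and $\{u,p_z\}$. The tree is $T_g=(r',(r,(z,(x,y))))$.

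\paragraph{Clause gadget.} The leaves are $r',r,a_0,a_1,b_0,b_1,c_0,c_1$, and there are five vertices $u_1,\ldots,u_5$ besides the leaves and stems. The links are $\{p_{r'},p_r\}$, $\{p_{a_0},p_{a_1}\}$, $\{p_{b_0},p_{b_1}\}$, and $\{p_{c_0},p_{c_1}\}$. The tracks are
\[
\tau_1=\{u_3,p_{a_0}\},\qquad \tau_2=\{u_5,p_{b_1}\},\qquad \tau_3=\{u_1,p_{c_1}\}.
\]
The remaining edges are $\{p_r,u_1\}$, $\{u_1,u_2\}$, $\{u_2,u_3\}$, $\{u_2,u_4\}$, $\{u_4,u_5\}$, and
\[
e_1=\{u_5,p_{a_1}\},\qquad e_2=\{u_3,p_{b_0}\},\qquad e_3=\{u_4,p_{c_0}\}.
\]
The tree is $T_g=(r',(r,(((a_0,a_1),(b_0,b_1)),(c_0,c_1))))$.

\medskip
A \emph{realization} of $g$ is a subtree of $g$ with leaf set $X_g$ that, when rooted at $p_{r'}$, is a subdivision of $T_g$.

\begin{lemma}\label{l:gadget}
Every realization of a gadget contains a track. For each track, there is a realization that contains this track and no other.
\end{lemma}

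\begin{proof}
Deleting either track of a switch gives a realization, and deleting both separates $x$ from $r$.

Deleting all tracks of a clause gadget leaves a tree in which $\{u_2,u_4\}$ separates $\{a_1,c_0\}$ from $\{b_0,r\}$. This tree contains no realization, because an edge of $T_g$ separates $\{a_1,b_0\}$ from $\{c_0,r\}$. Now keep $\tau_i$, delete $e_i$ and the other two tracks, and remove any unlabeled vertex of degree one. For $i=1,2,3$, the paths from the pairs $\{a_0,a_1\}$ and $\{b_0,b_1\}$ to $r$ first meet at $u_3$, $u_5$, and $u_2$, respectively. The path from $\{c_0,c_1\}$ joins them strictly closer to $r$, at $u_2$, $u_4$, and $u_1$, respectively. So each of the three trees is a realization.
\end{proof}

Let $\Phi$ be an instance of the NP-complete problem \textsc{3-SAT}~\cite{gj}, with three literals in each clause. We construct a network $U_0$ and a tree $T_0$ in three steps.
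\begin{enumerate}
\item \textbf{Gadgets.} For each variable $v$, take a switch and associate its two tracks with the literals $v$ and $\bar v$. For each clause, take a clause gadget and associate its tracks with the three occurrences of literals in that clause. For each occurrence of a literal, take a sequence of $m$ further switches, called a \emph{wire}.
\item \textbf{Overlaps.} Consider the wire for an occurrence of a literal $l$. Overlap the track of $l$ in its variable switch with the track $\alpha$ of the first switch of the wire. Overlap the track $\beta$ of each switch of the wire with the track $\alpha$ of the next one, and the track $\beta$ of the last switch with the track of this occurrence in its clause gadget. Here, a track that takes part in $k$ overlaps is replaced with a path with internal vertices $s_1,s_1',\ldots,s_k,s_k'$ in this order. Each \emph{overlap} identifies an edge $\{s_i,s_i'\}$ of one track with such an edge of the other, and each of these edges is used once.
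\item \textbf{Backbone.} Let $g_1,\ldots,g_n$ be the gadgets. Take a path $(w_0,w_1,\ldots,w_{n+1})$ and attach two new leaves to each of $w_0$ and $w_{n+1}$. Obtain $U_0$ by joining $w_i$ to the vertex $p_{r'}$ of $g_i$ for $1\leq i\leq n$. Obtain $T_0$ from the same backbone by joining $w_i$ to the root of $T_{g_i}$ instead.
\end{enumerate}
The identified vertices have degree three, and two gadgets meet in at most one edge. Hence $U_0$ is a network. From now on, we view each gadget, with its tracks subdivided, as a subgraph of $U_0$. A realization contains either all of a track or none of its edges and internal vertices, and Lemma~\ref{l:gadget} still holds.

\begin{lemma}\label{l:structure}
The network $U_0$ has the following properties.
\begin{enumerate}[{\rm (i)}]
\item A path that joins two stems of a gadget $g$ and has no stem as an internal vertex lies in $g$.
\item Each cycle contains a link or at least $m$ stems.
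\end{enumerate}
\end{lemma}

\begin{proof}
The single leaves of $U_0$ are the leaves of the gadgets. Cutting at them gives one cell for the backbone and one for each link. The rest of a clause gadget forms one tree, and the rest of a switch forms two trees, one for each track. Call these trees \emph{pieces}. The overlaps glue the pieces into the following cells:
\begin{itemize}
\item for each literal $l$, a cell $K_l$ consisting of the piece for $l$ in its variable switch and the $\alpha$-pieces of the first switches of the wires for $l$;
\item for each clause $\gamma$, a cell $K_\gamma$ consisting of the piece of its gadget and the $\beta$-pieces of the last switches of its three wires; and
\item for any two consecutive switches of a wire, a cell consisting of the $\beta$-piece of the first and the $\alpha$-piece of the second.
\end{itemize}
In each case, pairwise disjoint trees are glued to one central tree, each along a single edge. So every cell is a tree. Moreover, no cell contains two pieces of one gadget, and the backbone cell contains only one stem of each gadget. A path as in (i) lies in one cell. It is therefore a link of $g$, or it joins two vertices of the same piece of $g$ and lies in that piece. This proves (i).

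Let $\Gamma$ be the multigraph whose vertices are the cells in the above list and in which each switch is an edge joining the cells of its two pieces. It consists of the matching formed by the edges $\{K_v,K_{\bar v}\}$ and, for each wire, a path of $m$ edges whose internal vertices have degree two. Thus each cycle of $\Gamma$ has at least $m$ edges. Let $Z$ be a cycle of $U_0$ without a link. Every stem other than the stems $p_z$ of the switches is an end of a link, and so it is not on $Z$. Since $Z$ does not lie in one cell, it traces a non-empty closed trail in $\Gamma$ with one edge for each stem on $Z$. This proves (ii).
\end{proof}

\begin{lemma}\label{l:sat}
The formula $\Phi$ is satisfiable if and only if $U_0$ displays $T_0$.
\end{lemma}

\begin{proof}
Given a satisfying assignment, select one occurrence of a true literal in each clause. Choose the track of the false literal in each variable switch and the track of the selected occurrence in each clause gadget. Choose $\alpha$ in all switches of the wires of selected occurrences, and $\beta$ in all switches of the other wires. No two chosen tracks overlap. By Lemma~\ref{l:gadget}, the gadgets thus have pairwise vertex-disjoint realizations. Together with the backbone and the edges that attach the gadgets to it, they form a subdivision of $T_0$.

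Conversely, let $D$ be a subdivision of $T_0$ in $U_0$. For each gadget $g$, let $D_g$ be the smallest subtree of $D$ that contains $X_g$. These subtrees are pairwise vertex-disjoint, because the trees $T_g$ are disjoint in $T_0$. Each $D_g$ contains all stems of $g$, and therefore no stem of any other gadget. Every non-pendant edge of $D_g$ thus lies on a path as in Lemma~\ref{l:structure}(i). So $D_g$ lies in $g$ and is a realization. By Lemma~\ref{l:gadget}, we can choose a track in each $D_g$, and no two chosen tracks overlap.

For each variable, make the literal of the chosen track false. Consider a clause, and let $l$ be the literal of its chosen track. The last switch of the corresponding wire cannot have chosen $\beta$, so it has chosen $\alpha$. Working backwards, the same holds for every switch of this wire. Hence the track of $l$ is not chosen in its variable switch, and $l$ is true.
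\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
We modify $(T_0,U_0)$ so that the network has a tree-child orientation. The links form a matching, so $U_0$ has a spanning tree $F_0$ that contains all of them. Let $\ell$ and $\ell'$ be two leaves of the backbone. Replace each edge $\{u,u'\}$ of $U_0$ that is not in $F_0$ with a path $(u,v_1,v_2,v_3,u')$. Then do the following for each new vertex $v$ in turn. In both the network and the tree, subdivide the pendant edge at $\ell'$ with a vertex $s_v$. Take two new leaves $d$ and $d'$. In the network, add a path $(v,p_d,p_{d'},s_v)$ and the edges $\{p_d,d\}$ and $\{p_{d'},d'\}$. In the tree, join $s_v$ to a new vertex that is adjacent to $d$ and $d'$. Let $(T,U)$ be the resulting instance. It can be constructed from $\Phi$ in polynomial time.

A cycle of $U$ either contains an edge $\{p_d,p_{d'}\}$, which is a $2$-chain, or is a subdivision of a cycle of $U_0$. No link and no pendant edge of a gadget has been subdivided. So, by Lemma~\ref{l:structure}(ii), each cycle of $U$ has a $2$-chain or at least $m$ exposed vertices.

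To orient $U$, put the root on the pendant edge at $\ell$ and direct $F_0$, now including the vertices $s_v$, away from it. Direct both halves of each path $(u,v_1,v_2,v_3,u')$ towards $v_2$. For each new vertex $v$, use the arcs $(v,p_d)$, $(p_d,p_{d'})$, $(s_v,p_{d'})$, $(p_d,d)$, and $(p_{d'},d')$. There is no directed cycle, the root is the only source, and the leaves are the only sinks. The vertices of in-degree two are the vertices $v_2$ and $p_{d'}$, and their children $p_d$ and $d'$ have in-degree one. Their parents are the vertices $v_1$, $v_3$, $p_d$, and $s_v$. Each of these has a second child of in-degree one: a vertex $p_d$, the leaf $d$, or the next vertex on the way to $\ell'$. Hence this is a tree-child orientation.

A subdivision of $T_0$ in $U_0$ contains the pendant edge at $\ell'$. It gives a subdivision of $T$ in $U$ once we add all paths $(s_v,p_{d'},p_d,d)$ and all edges $\{p_{d'},d'\}$. Conversely, consider a subdivision of $T$ in $U$. Each pair $\{d,d'\}$ is a cherry of $T$, so the path between $d$ and $d'$ is disjoint from the smallest subtree that contains the leaves of $T_0$. This subtree therefore avoids all vertices $p_d$ and $p_{d'}$, and it yields a subdivision of $T_0$ in $U_0$. By Lemma~\ref{l:sat}, $U$ displays $T$ if and only if $\Phi$ is satisfiable.
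\end{proof}

\subsection{The dichotomy}

A \emph{requirement} is a finite, possibly empty, sequence $(q_1,\ldots,q_k)$ of positive integers. A cycle \emph{meets} it if the cycle has a $q_i$-chain for each $i$ such that these $k$ chains are pairwise vertex-disjoint. For a set $\mathcal R$ of requirements, let $\mathcal N(\mathcal R)$ be the class of networks in which each cycle meets at least one requirement in $\mathcal R$. The single requirement $(q)$ defines the $q$-cuttable networks, and the single requirement $(1,\ldots,1)$ with $q$ entries defines the $q$-exposed networks.

\begin{theorem}\label{t:dichotomy}
Let $\mathcal R$ be any fixed set of requirements, and restrict $U$ to $\mathcal N(\mathcal R)$.
\begin{enumerate}[{\rm (i)}]
\item If every requirement in $\mathcal R$ has an entry that is at least two, then \UNC\ can be solved in $O(|X|)$ time.
\item If the entries of every requirement in $\mathcal R$ sum to at least three, then \UNC\ can be solved in $O(|X|^2)$ time.
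\item In all other cases, \UTC\ is {\em NP}-complete, even if a tree-child orientation of $U$ is given.
\end{enumerate}
\end{theorem}

\begin{proof}
The networks in $\mathcal N(\mathcal R)$ are $2$-cuttable in case (i) and $3$-exposed in case (ii), so Theorems~\ref{t:linear} and~\ref{t:exposed} apply. In case (iii), $\mathcal R$ contains a requirement whose entries sum to at most two and a requirement consisting of $k$ ones, for some $k\geq 0$. Every cycle with a $2$-chain meets the first, and every cycle with at least $k$ exposed vertices meets the second. Thus $\mathcal N(\mathcal R)$ contains all networks of Theorem~\ref{t:hard} with $m=\max\{k,1\}$.
\end{proof}

\begin{corollary}\label{c:q}
On $q$-cuttable networks, \UTC\ is {\em NP}-complete for $q=1$ and solvable in linear time for all $q\geq 2$. On $q$-exposed networks, it is {\em NP}-complete for $q\leq 2$ and solvable in quadratic time for all $q\geq 3$.
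\end{corollary}

\section{Discussion}

The algorithm of~\cite{source} requires three consecutive exposed vertices on each cycle. We have seen that one may replace ``three'' with ``two'' or drop ``consecutive'', but, unless P${}={}$NP, not both. The following table collects the consequences. Each entry holds for both tree and network containment.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
\textbf{Class of $U$} & \textbf{Complexity} & \textbf{Result}\\
\midrule
$q$-cuttable, $q\geq 2$ & $O(|X|)$ & Theorem~\ref{t:linear}\\
$q$-exposed, $q\geq 3$ & $O(|X|^2)$ & Theorem~\ref{t:exposed}\\
$2$-exposed & NP-complete & Corollary~\ref{c:q}\\
$1$-cuttable & NP-complete & Corollary~\ref{c:q}\\
Tree-child orientation given & NP-complete & Theorem~\ref{t:hard}\\
\bottomrule
\end{tabular}
\end{center}

Van Iersel, Jones, Linz, and Zeh set aside the class of networks with a tree-child orientation because it is hard to recognize. The last row adds a second reason, since knowing the orientation does not make containment tractable. The $2$-cuttable networks, on the other hand, have tree-child orientations and match rooted tree-child networks in the time needed for both containment problems.

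Several questions are not answered here. Can the running time in Theorem~\ref{t:exposed} be made linear? Where does the boundary of tractability lie for non-binary networks? Finally, is \UTC\ fixed-parameter tractable in the number of leaves that must be attached to $U$ to make it $2$-cuttable?

\end{document}
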